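\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\br}{\mathbf r}
\newcommand{\bP}{\mathbf P}
\newcommand{\cM}{\mathcal M}
\newcommand{\Mbar}[1]{\overline{\mathcal M}_{0,#1}}
\newcommand{\fM}{\mathfrak M_{\mathbf r,\varepsilon}}
\newcommand{\PGL}{\operatorname{PGL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Stable Polygons, Cross-Ratios and $\Mbar{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yi Hu's theorem that the moduli space $\fM$ of stable
polygons is a compact complex manifold biholomorphic to $\Mbar{n}$. The
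cross-ratios of the edge directions embed $\fM$ in a product of projective
lines, and the resulting complex structure is the only one that extends the
structure on generic polygons. The proof covers all admissible side lengths at
once and uses no blowup. A separate induction recovers Hu's description of
$\fM$ as an iterated blowup of the space of ordinary polygons. We also show that
the incidence relation used in the original proof is not complex analytic.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

The space $\cM_{0,n}$ of $n$ distinct points on the Riemann sphere has two
classical kinds of compactification. In the Deligne--Mumford--Knudsen space
$\Mbar{n}$, colliding points move onto a new sphere. In a geometric invariant
theory (GIT) quotient the points have weights $\br=(r_1,\dots,r_n)$, and light
sets of points are allowed to collide. The quotient is also the space $M_\br$ of
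closed polygons in $\RR^3$ with side lengths $\br$: the points are the directions
of the edges, and a collision is a set of parallel edges.

\smallskip
Hu \cite{Hu} found a polygonal model for the first compactification as well.
To each maximal set of parallel edges he attaches a new polygon, a \emph{bubble},
made of edges of the same lengths and one long edge, which is shorter than their
sum by a small number $\epsilon$. Bubbles receive bubbles in turn. The outcome is
a \emph{stable polygon}. A sequence of polygons converges to a bubble when the
thin pieces cut off by a diagonal, suitably opened up, do so. This gives a space
$\fM$, which contains the manifold $M^0_\br$ of polygons without parallel edges.

\smallskip
The question of this paper is how little is needed to identify $\fM$ with
$\Mbar{n}$. The answer is that it suffices to follow the cross-ratios of the edge
directions. We prove Theorems 1.1 and 1.2 of \cite{Hu}, for the same range of
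$\br$ and $\varepsilon$ (see \ref{polygons} and \ref{epsilons}), in the following
form.

\begin{thm}[\S\S 3 and 4]\label{main}
The space $\fM$ is compact, and exactly one structure of complex manifold on it
extends that of $M^0_\br$. With this structure, the cross-ratios embed $\fM$ in a
product of projective lines, and $\fM$ is biholomorphic to $\Mbar{n}$. The
complement of $M^0_\br$ is a divisor with normal crossings.
\end{thm}

\begin{thm}[\S 5]\label{second}
The map $\pi:\fM\to M_\br$ that discards the bubbles is holomorphic and
bimeromorphic. It is obtained by first blowing up the polygons that lie on a
line, if there are any, which resolves the singularities of $M_\br$, and then
blowing up the proper transforms of the loci $Y_J$ where the edges indexed by $J$
are parallel, larger sets $J$ first. These proper transforms are smooth.
\end{thm}

Some remarks on the proofs are in order. The argument in \cite{Hu} first builds
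charts from incidence correspondences, resolves the singular points by varying
$\br$, and proves the charts smooth by recognizing them as towers of blowups.
Our proof of Theorem \ref{main} has none of these steps. It consists of one
limit of a cross-ratio (Lemma \ref{limits}), a count on a tree (Lemma
\ref{bijection}), and the observation that a tree of lines embeds in the product
of its components (Lemma \ref{embedding}). Besides two textbook facts on
holomorphic maps, we quote only the identification of $M_\br$ with a GIT quotient
(\ref{polygons}) and Knudsen's basic theorem on $\Mbar{n}$ (\ref{knudsen}).
Neither concerns stable polygons, and both are background in \cite{Hu} too.

\smallskip
We keep Hu's set and Hu's topology, but his charts cannot be kept as holomorphic
charts: contrary to \cite[Lemma 5.5]{Hu}, the incidence relation is not complex
analytic (Example \ref{example}). The uniqueness in Theorem \ref{main} shows that
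there is nevertheless only one candidate for the natural complex structure.

\smallskip
The paper is arranged as follows. Section 2 recalls ordinary polygons and
bubbles. Section 3 defines stable polygons, their cross-ratios and their limits.
Section 4 compares them with stable curves and finishes the proof of Theorem
\ref{main}. Section 5 proves Theorem \ref{second}. Section 6 contains the
example, on which nothing else depends.

\smallskip
Several ingredients come from earlier work. The definitions, Lemma \ref{bubble}
and the gluing map of \ref{gluing} are in \cite{Hu}. The cross-ratio embedding of
$\Mbar{n}$ is well known; see \cite{GHP}, \cite[Appendix D]{MS} and
\cite[Theorem 1.3]{GG}. We include a proof, by induction on the universal curve
as for the related embedding of Keel and Tevelev \cite{KT}. Our use of
subsequences follows the usual treatment of Gromov convergence \cite{MS}. The
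central component of a weighted curve underlies Kapranov's maps from $\Mbar{n}$
to the GIT quotients \cite{Kap}; for equal weights on higher dimensional spheres,
see \cite[Theorem F]{Bot}. The results closest to Theorem \ref{second} are those
of Keel \cite{Keel}, Kapranov \cite{Kap}, Hassett \cite{Has} and, for equal
weights, Kiem and Moon \cite{KiM}. The last of these uses moduli of weighted
curves, Kirwan's desingularization \cite{Kir} and Li's theorem on arrangements
\cite{Li}. Section 5 uses instead a direct calculation in the screen coordinates
of Fulton and MacPherson \cite{FM}.

\section{Ordinary polygons and bubbles}

\begin{say}\label{polygons}
Fix $n\ge 3$ and write $[n]=\{1,\dots,n\}$, $r(J)=\sum_{j\in J}r_j$ and
$L=r([n])$. We assume that $0<r_i<L/2$ for all $i$. The compact space $M_\br$
consists of the tuples $(e_1,\dots,e_n)$ of vectors in $\RR^3$ with $|e_i|=r_i$
and $\sum e_i=0$, up to rotation. The \emph{direction} of $e_i$ is
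$u_i=e_i/r_i\in S^2=\PP^1$, and edges are \emph{parallel} if their directions are
equal. A \emph{cluster} is a maximal set of two or more labels whose edges are
parallel. The polygons without clusters form $M^0_\br$. A \emph{line gon} is a
polygon contained in a line.

Give $u_i$ the weight $r_i$. A configuration $u\in(\PP^1)^n$ is \emph{stable}
(\emph{semistable}) if every point of $\PP^1$ carries weight less than (at most)
$L/2$. We use the following theorem of Kapovich and Millson \cite{KM}.

\smallskip\noindent
\emph{Passing to directions is a homeomorphism from $M_\br$ onto
$(\PP^1)^n_{ss}/\!/\PGL_2(\CC)$. The line gons correspond to the partitions
$[n]=J\sqcup J^c$ with $r(J)=L/2$, and the other polygons to the orbits of stable
configurations.}

\smallskip\noindent
This is how $M_\br$ gets its complex structure \cite[2.2]{Hu}. In particular
$M^0_\br=\cM_{0,n}$. Near a stable configuration, one obtains a chart by fixing
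three distinct $u_i$ and letting the others vary. Configurations in the same
$\PGL_2(\CC)$-orbit will be called \emph{equivalent}.
\end{say}

\begin{say}\label{epsilons}
For each $J\subset[n]$ with $|J|\ge2$ and $r(J)\le L/2$, fix a number
$0<\epsilon_J<2\min_{j\in J}r_j$. Put $\varepsilon=(\epsilon_J)$ and
\[
\br_J=\bigl((r_j)_{j\in J},\ r(J)-\epsilon_J\bigr),\qquad
V_J=\CC^J/\CC(1,\dots,1).
\]
A polygon in $M_{\br_J}$ has edges labelled by $J$ and one unlabelled edge, its
\emph{long edge}.
\end{say}

\begin{lem}\label{bubble}
The space $M_{\br_J}$ contains no line gon, and the long edge is never parallel to
another edge. Moving its direction to $\infty$ identifies $M_{\br_J}$ with the
projective space $\PP(V_J)$.
\end{lem}

\begin{proof}
Half the perimeter is $r(J)-\epsilon_J/2$. The set $J$ weighs more than this, and
so does the long edge together with any other edge. A proper subset of $J$ weighs
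less, and so does the long edge alone. Hence stability and semistability both
mean that, once the last point is at $\infty$, the others are finite and not all
equal. It remains to divide by the affine group.
\end{proof}

\begin{say}\label{scv}
We use two standard facts about maps between complex manifolds of the same
dimension \cite[Chapter 0]{GH}. A continuous map that is holomorphic outside a
divisor is holomorphic. A holomorphic bijection is biholomorphic. We also write
\[
[a,b,c,d]=\frac{(d-a)(b-c)}{(b-a)(d-c)}\in\PP^1
\]
for the image of $d$ under the M\"obius map that sends three distinct points
$a,b,c$ to $0,1,\infty$.
\end{say}

\section{Stable polygons and their limits}

\begin{defn}[{\cite[\S4]{Hu}}]
A \emph{stable polygon} $\bP$ consists of a polygon $P_0\in M_\br$, a
\emph{bubble} $P_J\in M_{\br_J}$ for each cluster $J$ of $P_0$, a bubble for each
cluster of each of these bubbles, and so on. We call $P_0$ and the bubbles the
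\emph{members} of $\bP$. The set of stable polygons is $\fM$, and $\pi(\bP)=P_0$.
\end{defn}

The process stops because a cluster of $P_J$ is a proper subset of $J$.

\begin{say}\label{chi}
Each member has a configuration in $(\PP^1)^n$, defined up to rotation. For $P_0$
it is the list $u^0$ of directions. For a bubble $P_J$, let $u^J_l$ be the
direction of the edge labelled $l$ if $l\in J$, and the direction of the long edge
if $l\notin J$.

Given three distinct labels $i,j,k$, exactly one member $P_J$ \emph{separates}
them, in the sense that $u^J_i,u^J_j,u^J_k$ are distinct. It is reached by
starting at $P_0$ and passing to a bubble for as long as some cluster contains
at least two of the three labels. For a fourth label $l$ put
\[
\chi_{ijkl}(\bP)=[u^J_i,u^J_j,u^J_k,u^J_l].
\]
Together these functions define a map $\chi$ from $\fM$ to a product of
projective lines.
\end{say}

\begin{say}\label{cut}
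Suppose that the edges $e_j$, $j\in J$, of a polygon $Q$ are nearly parallel but
not all parallel. Together with the \emph{diagonal} $d_J=-\sum_{j\in J}e_j$ they
form a closed polygon. By Lemma \ref{bubble}, its directions are equivalent to
those of a unique polygon in $M_{\br_J}$, which we denote by $Q|J$.
\end{say}

\begin{defn}\label{convergence}
A sequence $\bP^\nu$ \emph{converges} to $\bP$ if $Q^\nu_J\to P_J$ for every member
$P_J$ of $\bP$, where the polygons $Q^\nu_J$ are defined for large $\nu$ by the
following recursion. First, $Q^\nu_0=P^\nu_0$. If $Q^\nu_K\to P_K$ and $J$ is a
cluster of $P_K$, then
\[
Q^\nu_J=\begin{cases}
P^\nu_J&\text{if $J$ is a cluster of $Q^\nu_K$,}\\
Q^\nu_K|J&\text{otherwise.}
\end{cases}
\]
\end{defn}

Both cases make sense. For large $\nu$, the edges of $Q^\nu_K$ labelled by $J$ are
nearly parallel, and none of them is parallel to an edge outside $J$. So in the
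second case $Q^\nu_K|J$ is defined, and its clusters are clusters of $Q^\nu_K$. By
induction, every cluster of every $Q^\nu_K$ has a bubble in $\bP^\nu$, as the first
case requires.

The tuple $(Q^\nu_J)$ is the point that represents $\bP^\nu$ in the incidence set
$U_\br(\bP)$ of \cite[5.11--5.13]{Hu}. Thus Definition \ref{convergence} is
convergence in Hu's chart around $\bP$. That it is the convergence of a metrizable
topology will come out of the proof of Theorem \ref{main}.

\begin{lem}\label{limits}
\leavevmode
\begin{enumerate}
\item Every sequence in $\fM$ has a convergent subsequence.
\item If $\bP^\nu\to\bP$, then $\chi(\bP^\nu)\to\chi(\bP)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Pass to a subsequence along which $Q^\nu_0$ has a limit $P_0$. For each cluster
$J$ of $P_0$, pass to a subsequence along which $Q^\nu_J$ has a limit $P_J$ in the
compact space $M_{\br_J}$. Continue with the clusters of $P_J$. After finitely many
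steps the limits form a stable polygon.

(2) Place the polygons in $\RR^3$ so that $Q^\nu_J\to P_J$ edge by edge. We claim
that \emph{the directions of the labelled edges of $Q^\nu_J$ extend to a
configuration in $(\PP^1)^n$ that tends to $u^J$ and is equivalent to the
configuration of some member of $\bP^\nu$.} This implies (2): if $P_J$ separates
$i,j,k$, then for large $\nu$ so does that member of $\bP^\nu$, and the cross-ratios
converge.

The claim is clear for the terms with $Q^\nu_J=P^\nu_J$, in particular for $J=0$.
Consider the terms with $Q^\nu_J=Q^\nu_K|J$, and let $v^\nu\to u^K$ be given by
induction. Let $w^\nu$ be the direction of the diagonal $d_J$ of $Q^\nu_K$, and let
$g^\nu$ be the M\"obius map that takes $((v^\nu_j)_{j\in J},w^\nu)$ to the directions
of $Q^\nu_J$. We show that $g^\nu v^\nu\to u^J$. Only the labels $l\notin J$ need an
argument.

Choose $a,b\in J$ with $u^J_a\ne u^J_b$. The points $v^\nu_a$ and $v^\nu_b$ tend to the
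direction $p$ of the cluster $J$ in $P_K$, whereas $w^\nu$ tends to the antipode of
$p$ and $v^\nu_l\to u^K_l\ne p$. Therefore
\[
[g^\nu v^\nu_a,\,g^\nu v^\nu_b,\,g^\nu w^\nu,\,g^\nu v^\nu_l]
=\frac{(v^\nu_l-v^\nu_a)(v^\nu_b-w^\nu)}{(v^\nu_b-v^\nu_a)(v^\nu_l-w^\nu)}
\longrightarrow\infty .
\]
The first three points on the left have distinct limits. So $g^\nu v^\nu_l$ has the
same limit as $g^\nu w^\nu$, namely the direction $u^J_l$ of the long edge of $P_J$.
\end{proof}

\section{$\fM$ and stable curves}

\begin{say}\label{knudsen}
A \emph{stable curve} $C$ is a tree of projective lines joined at nodes, with $n$
distinct smooth marked points $p_1,\dots,p_n$, such that each component has at
least three \emph{special} points, that is, nodes or marked points. We use the
following theorem of Knudsen \cite{Kn}; see also \cite{Keel}.

\smallskip\noindent
\emph{The isomorphism classes of stable curves form a smooth projective variety
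$\Mbar{n}$, in which the complement of $\cM_{0,n}$ is a divisor with normal
crossings. Forgetting $p_n$, and contracting its component if it becomes unstable,
is a morphism $f:\Mbar{n}\to\Mbar{n-1}$, and $f$ is the universal curve.}

\smallskip\noindent
Thus the scheme-theoretic fiber of $f$ over a curve $D$ is $D$ itself. A point
$p\in D$ stands for the curve with $p_n$ placed at $p$, or on a new line inserted
at $p$ if $p$ is special. In particular $\Mbar{4}=\PP^1$.

For a component $S$ of $C$, let $\rho_S:C\to S$ be the retraction that collapses
each branch of $C$ attached to $S$ onto its point of attachment.
\end{say}

\begin{say}\label{gluing}
A stable polygon $\bP$ gives a stable curve $\gamma(\bP)$ as in \cite[\S7]{Hu}. Each
member $P_J$ other than a line gon has at least three distinct edge directions.
Take a line $S_J=\PP^1$ with these as its special points. The direction of an edge
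$e_j$ that is in no cluster becomes $p_j$. The direction of a cluster $I$ is glued
to the direction of the long edge on $S_I$. If $P_0$ is a line gon, it has two
clusters, and we glue the lines of their bubbles to each other at the directions
of the long edges. In every case
\begin{equation}\label{retract}
\rho_{S_J}(p_l)=u^J_l\qquad(l\in[n]).
\end{equation}
On $M^0_\br$ the map $\gamma$ is the identification with $\cM_{0,n}$.
\end{say}

\begin{lem}\label{bijection}
The map $\gamma:\fM\to\Mbar{n}$ is bijective.
\end{lem}

\begin{proof}
Let $C$ be a stable curve. Give a special point $s$ of a component $S$ the weight
$r(\{l:\rho_S(p_l)=s\})$, and call it \emph{heavy} on $S$ if this is at least $L/2$.
The weights on $S$ are positive, at least three in number, and add up to $L$. So
$S$ has at most one heavy point. A marked point is never heavy. The two weights of
a node add up to $L$, so it is heavy on exactly one side, unless both weights are
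$L/2$; then we call it \emph{balanced}. If there are $c$ components, hence $c-1$
nodes, and $b$ nodes are balanced, then the number of components without a heavy
point is $c-(c-1+b)=1-b$. So $C$ has exactly one \emph{center}, which is either a
component without a heavy point or a balanced node.

The center of $\gamma(\bP)$ is $S_0$, or the node that replaces $S_0$. This forces
every member of a preimage of $C$. A central component $S$ carries the stable
configuration $(\rho_S(p_l))$, and a central node splits $[n]$ into two sets of
weight $L/2$. In either case \ref{polygons} gives a unique $P_0$. On any other
component $S$, put the node leading to the center at $\infty$, and let $J$ be the
set of labels with $\rho_S(p_j)\ne\infty$. Then $r(J)\le L/2$, and these points are
not all equal, so Lemma \ref{bubble} gives a unique $P_J$. The clusters of these
polygons are the sets of labels beyond the nodes that lead away from the center.
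So the polygons do form a stable polygon, and it glues to $C$.
\end{proof}

\begin{lem}\label{embedding}
The map $\chi\circ\gamma^{-1}$ is a holomorphic embedding of $\Mbar{n}$.
\end{lem}

\begin{proof}
By \eqref{retract}, its coordinates are
\[
\psi_{ijkl}(C)=[\rho_S(p_i),\rho_S(p_j),\rho_S(p_k),\rho_S(p_l)],
\]
where $S$ is the component that separates $i,j,k$. Forgetting a fifth label does
not contract $S$ or change this value. So $\psi_{ijkl}$ is the forgetful morphism to
$\Mbar{4}=\PP^1$. Since $\Mbar{n}$ is compact, it suffices to show that these
morphisms separate points and tangent vectors.

We use induction on $n$, starting from the point $\Mbar{3}$. The $\psi_{ijkl}$ that
do not involve the label $n$ factor through $f$ and embed $\Mbar{n-1}$. It remains
to separate the points and Zariski tangent vectors of one fiber $D$ of $f$. On $D$
the functions $\psi_{ijkn}$ are the retractions $\rho_S$, written in a coordinate on
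$S$, and by stability every component $S$ of $D$ occurs. Two points of $D$ are
separated by $\rho_S$, where $S$ is the first component of the shortest chain that
joins them. At a smooth point of $D$ lying on $S$, the map $\rho_S$ is a local
isomorphism. At a node $S\cap S'$, the map $(\rho_S,\rho_{S'})$ identifies $D$ locally
with the two axes in $S\times S'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\bP^\nu\to\bP$, then $\gamma(\bP^\nu)\to\gamma(\bP)$ by Lemmas \ref{limits}(2) and
\ref{embedding}. Conversely, let $\gamma(\bP^\nu)\to\gamma(\bP)$. By Lemma
\ref{limits}(1), every subsequence of $\bP^\nu$ has a convergent subsequence, and
its limit is $\bP$ because $\gamma$ is injective. It follows that $Q^\nu_0\to P_0$, and
then successively that $Q^\nu_J\to P_J$ for all members of $\bP$. So the bijection
$\gamma$ is a homeomorphism.

By Lemma \ref{embedding}, $\chi$ therefore maps $\fM$ homeomorphically onto a compact
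complex submanifold of a product of lines. This makes $\fM$ a complex manifold and
$\gamma$ a biholomorphism. As $\gamma$ restricts to $M^0_\br=\cM_{0,n}$, the structure
extends that of $M^0_\br$, and the complement is a divisor with normal crossings.

For any other structure of complex manifold on $\fM$ extending that of $M^0_\br$,
the map $\gamma^{-1}$ is a continuous bijection that is holomorphic on $\cM_{0,n}$.
By \ref{scv} it is biholomorphic, so the two structures coincide.
\end{proof}

\section{$\fM$ as a tower of blowups}

\begin{say}\label{cone}
Consider a line gon with clusters $J$ and $J^c$, and fix $a\in J$ and $b\in J^c$. The
configurations with $u_j\ne u_k$ for all $j\in J$, $k\in J^c$ form a saturated affine
open subset of $(\PP^1)^n_{ss}$. Each is equivalent to one of the form
\[
u_j=x_j\quad(j\in J),\qquad u_k=1/y_k\quad(k\in J^c),\qquad x_a=y_b=0,
\]
which is unique up to $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$. The invariants of this
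$\CC^*$-action are generated by the products $x_jy_k$. So, near the line gon,
$M_\br$ is the cone $\{x\otimes y\}\subset V_J\otimes V_{J^c}$ near its vertex. The
blowup of the vertex is the tautological line bundle over
\[
\PP(V_J)\times\PP(V_{J^c})=M_{\br_J}\times M_{\br_{J^c}} .
\]
It is smooth, and it replaces the line gon by all pairs of bubbles, as does the
canonical resolution of \cite[Lemma 5.9]{Hu}. Let $X_0$ be the blowup of $M_\br$ at
all its line gons.
\end{say}

\begin{say}
Call $J$ \emph{short} if $|J|\ge2$ and $r(J)<L/2$. For such $J$, let
$Y_J\subset M_\br$ be the locus where the edges labelled by $J$ are parallel. List
the short sets as $J_1,\dots,J_N$, each before its proper subsets. Let $X_m$ be the
blowup of $X_{m-1}$ along the proper transform of $Y_{J_m}$. Every $X_m$ contains
$M^0_\br$ as a dense open subset, so Theorem \ref{second} amounts to the following.
\end{say}

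\begin{thm}\label{tower}
The centers of these blowups are smooth, and $X_N$ is biholomorphic to $\fM$ over
$M_\br$.
\end{thm}

\begin{proof}
At stage $m$, call $J_{m+1},\dots,J_N$ \emph{pending}. A \emph{truncation} is what is
left of a stable polygon when all bubbles with pending index are deleted. Its
pending clusters, those left without a bubble, are pairwise disjoint. By induction
on $m$, we identify the points of the manifold $X_m$ with the truncations, over
$M_\br$, in such a way that the following holds near each $p\in X_m$.
\begin{enumerate}
\item[(a)] For each member $P_K$ of $p$ other than a line gon, there is a
holomorphic map $v^K$ to $(\PP^1)^n$ such that $v^K(p)$ is equivalent to $u^K$, and
$v^K(q)$ represents $q$ whenever $q\in M^0_\br$. The entries $v^K_j$ that belong to
labelled edges of $P_K$ are finite.
\item[(b)] For a pending cluster $J$ of $P_K$, let $z_J$ be the class of
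$(v^K_j)_{j\in J}$ in $V_J$. Then the $z_J$, over all pending clusters of $p$, together
form a submersion to $\prod V_J$.
\item[(c)] Let $I$ be pending. If $I$ lies in a pending cluster $J$ of $p$, the proper
transform of $Y_I$ is the locus where $z_J$ is constant on $I$. Otherwise it is
empty.
\end{enumerate}

Let $m=0$. A truncation is either a polygon that is not a line gon, or a line gon
with its two bubbles. By \ref{cone} these are the points of $X_0$. In the first
case take for $v^0$ a chart as in \ref{polygons}, with all points finite. In the
second, write the points of the line bundle as $t\,x\otimes y$, where $x_a=y_b=0$ and
one further entry of each of $x,y$ equals $1$. Then $t$ and the remaining entries
are coordinates, and we take
\[
v^J=\bigl(x,\,1/(ty)\bigr),\qquad v^{J^c}=\bigl(1/(tx),\,y\bigr).
\]
In both cases (a) and (c) can be read off. Property (b) holds because, in each
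pending cluster, all entries but at most one are free coordinates.

Now pass from $m$ to $m+1$. The set $J=J_{m+1}$ is maximal among the pending sets.
So by (c) nothing changes near $p$ unless $J$ is a cluster of a member $P_K$ of $p$,
and then the center is $\{z_J=0\}$. By (b), we may take $z_J$ and the other $z_{J'}$ as
part of a coordinate system. Hence the center is smooth, and the fiber of the
blowup over $p$ is $\PP(V_J)=M_{\br_J}$, the set of choices for the bubble that has to
be added. This identifies $X_{m+1}$ with the truncations of stage $m+1$.

Near the point given by a bubble $P_J$, choose $a,b\in J$ with $u^J_a\ne u^J_b$ and put
\[
t=v^K_b-v^K_a,\qquad v^J_l=(v^K_l-v^K_a)/t\quad(l\in[n]).
\]
The standard chart of the blowup replaces $z_J$ by $t$ and the $v^J_j$ with
$j\in J\setminus\{a,b\}$, and keeps the other coordinates. For $l\notin J$, the
function $1/v^J_l$ is holomorphic and vanishes where $t=0$. This gives (a) for $P_J$;
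for the other members we pull back the old maps. Property (b) holds because no
cluster of $P_J$ contains both $a$ and $b$. If $I\subsetneq J$, then away from $t=0$ the
transform of $Y_I$ is the locus where $v^J$ is constant on $I$. This condition does
not involve the coordinate $t$, so it also describes the closure, and it holds at
our point only if $I$ lies in a cluster of $P_J$. For $I$ in another pending cluster,
the equations involve only unchanged coordinates. This proves (c).

At stage $N$ we have a bijection $\beta:X_N\to\fM$ over $M_\br$. Given $p$ and
$i,j,k,l$, let $P_K$ be the member of $\beta(p)$ that separates $i,j,k$. By (a), the map
$[v^K_i,v^K_j,v^K_k,v^K_l]$ is holomorphic near $p$, agrees with $\chi_{ijkl}$ on
$M^0_\br$, and takes the value $\chi_{ijkl}(\beta(p))$ at $p$. Since $M^0_\br$ is dense,
these local maps glue, and the result is $\chi_{ijkl}\circ\beta$. As $\chi$ is an
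embedding, $\beta$ is holomorphic, and by \ref{scv} it is biholomorphic.
\end{proof}

\begin{rem}
The centers listed in \cite[Theorems 6.5 and 6.7]{Hu} also include the
intersections of the $Y_J$ for disjoint sets $J$. These have to be omitted. For
$\br=(1,1,1,1,1)$ every $Y_J$ is a divisor, so $\pi$ is an isomorphism of surfaces,
whereas $Y_{\{1,2\}}\cap Y_{\{3,4\}}$ is a point.
\end{rem}

\section{The incidence relation}

\begin{say}
Where the edges labelled by $J$ are nearly but not all parallel, the incidence
relation of \cite[Definition 5.4]{Hu} is the graph of the continuous map
$P\mapsto P|J$. If this graph were analytic, as \cite[Lemma 5.5]{Hu} asserts, the map
would be holomorphic. The next example shows that it need not be. This is why we
have used diagonals only to take limits.
\end{say}

\begin{exmp}\label{example}
Let $\br=(1,1,1,2,2)$ and $J=\{1,2,3\}$. Choose $P$ so that $e_1,e_2,e_3$ are nearly
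parallel and their three mutual angles are different. Use the stereographic
coordinate in which $z$ is the unit vector $(2z,|z|^2-1)/(|z|^2+1)\in\CC\times\RR$, and
rotate $P$ so that $d_J=e_4+e_5$ has direction $\infty$. The directions of $P$ are then
$(z_1,z_2,z_3,w,-w)$ with $w\ne0,\infty$. The numbers $|z_1|,|z_2|,|z_3|$ are distinct,
because the inner products $\langle e_j,e_1+e_2+e_3\rangle$ are.

Let $P_\lambda\in M_\br$ be the class of $(z_1,z_2,z_3,\lambda w,-\lambda w)$, which depends
holomorphically on $\lambda$ in a thin annulus around the unit circle. For
$|\lambda|=1$ we have merely rotated $e_4$ and $e_5$ about the diagonal, so
$P_\lambda|J=P|J$. Suppose that $P\mapsto P|J$ is holomorphic. Then this equality holds
on the whole annulus.

Rotate $P_\lambda$ so that its diagonal has direction $\infty$. Its directions are the
images of $(z_1,z_2,z_3,\lambda w,-\lambda w)$ under a M\"obius map $g$. The equality
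$P_\lambda|J=P|J$ makes $g$ affine, and $g(-\lambda w)=-g(\lambda w)$ then gives
$g(z)=\mu z$. With $s=|\mu|^2$, the two components of the closing condition read
\[
\sum_{j=1}^3\frac{z_j}{s|z_j|^2+1}=0,\qquad
\sum_{j=1}^3\frac{s|z_j|^2-1}{s|z_j|^2+1}
+4\,\frac{s|\lambda w|^2-1}{s|\lambda w|^2+1}=0 .
\]
Since the $|z_j|$ are distinct, the first sum is a nonzero rational function of $s$,
so only finitely many $s$ are possible. By the second equation, $s$ determines
$|\lambda|$. But $|\lambda|$ ranges over an interval, a contradiction.
\end{exmp}

\end{document}
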